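\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,xspace}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\CONGEST}{$\mathsf{CONGEST}$\xspace}
\newcommand{\LOCAL}{$\mathsf{LOCAL}$\xspace}
\newcommand{\poly}{\operatorname{poly}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calB}{\mathcal{B}}

\title{Optimal CONGEST Algorithms for Clustering Minor-Free Graphs\\ and for Testing Planarity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Every graph that excludes a fixed minor can be partitioned into clusters of diameter $O(1/\eps)$ by cutting an $\eps$-fraction of its edges. Such partitions underlie many distributed algorithms for planar and minor-free networks. We determine how fast they can be computed deterministically in the \CONGEST model, and we use the answer to determine the complexity of distributed planarity testing.

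For edge-weighted $K_h$-minor-free networks of arbitrary degree, with $h$ fixed, we compute clusters of strong diameter $O(1/\eps)$ that cut an $\eps$-fraction of the weight in $O(\log^*(n)/\eps)$ rounds. This is optimal, already on unweighted paths. The best previous bound, due to Chang [PODC '23], is for unweighted graphs and has an additional term $\poly(1/\eps,\log\Delta)$, where $\Delta$ is the maximum degree. A randomized variant of our algorithm takes $O(1/\eps)$ rounds and meets the cut bound in expectation.

For arbitrary networks, we give a deterministic $O(\log(n)/\eps)$-round \CONGEST algorithm that distinguishes planar graphs from graphs that are $\eps$-far from planar. This matches the lower bound of Levi, Medina, and Ron [PODC '18] and Chang in both $n$ and $\eps$. Previously, no tester with this complexity was known, even with randomization and bounded degrees. Both results build on the alternation of merging and splitting steps that Faour and Kuhn used to cluster trees.
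\end{abstract}

\section{Introduction and Related Work}\label{sec:intro}

A \emph{low-diameter decomposition} of an edge-weighted graph $G=(V,E)$ is a partition of $V$ into clusters of small diameter such that the edges between clusters carry at most an $\eps$-fraction of the total weight. Diameter always means \emph{strong} diameter, i.e., the hop diameter of the subgraph induced by a cluster. When a problem tolerates an error of $\eps$, such a partition often lets each cluster work on its own, in time governed by its diameter. We study graphs that exclude a fixed minor, where the diameter can be made independent of the size of the graph. We first fix the model and review what is known.

The graph $G$ is simple and serves as the communication network. Its $n$ nodes have distinct $O(\log n)$-bit identifiers and proceed in synchronous rounds, with unrestricted local computation. In one round of the \CONGEST model, $O(\log n)$ bits can be sent in each direction of each edge. The \LOCAL model has no such limit. Edge weights are nonnegative integers of size $n^{O(1)}$ and are known to both endpoints. Every node knows $\eps$ and a number $N$ with $n\le N\le n^{O(1)}$. The order $h\geq3$ of the excluded clique is a constant, on which the $O$-notation may depend. This covers every fixed excluded minor. We write $\Delta$ for the maximum degree.

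\subsection{Distributed Clustering in General Graphs}

In general graphs, the randomized algorithm of Miller, Peng, and Xu~\cite{MPX13} gives diameter $O(\log(n)/\eps)$ in $O(\log(n)/\eps)$ \CONGEST rounds, with the cut bounded in expectation. The first deterministic algorithms with diameter and running time $\poly(\log n,1/\eps)$ came from the work of Rozho\v{n} and Ghaffari~\cite{RG20}. A logarithmic factor in the diameter is unavoidable on expanders.

\subsection{Distributed Clustering in Minor-Free Graphs}

Klein, Plotkin, and Rao~\cite{KPR93} showed that repeatedly cutting a $K_h$-minor-free graph along BFS layers gives clusters whose diameter, measured in $G$, is $O(1/\eps)$. Abraham, Gavoille, Malkhi, and Wieder~\cite{AGMW10} obtained strong diameter $O(1/\eps)$; see also~\cite{AGGNT19}. Paths show that this bound cannot be improved. These constructions are global, as they begin with a search of the entire graph.

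The local approach goes back to Czygrinow, Ha\'n\'ckowiak, and Wawrzyniak~\cite{CHW08}. They repeatedly merge clusters along heavy edges of the cluster graph and reach diameter $\poly(1/\eps)$ in $\poly(1/\eps)\cdot\log^*n$ \LOCAL rounds. Levi, Medina, and Ron~\cite{LMR21} gave a deterministic \CONGEST version that takes $\poly(1/\eps)\cdot\log n$ rounds. Chang and Su~\cite{CS22} reached diameter $O(1/\eps)$ in $\poly(1/\eps,\log n)$ randomized rounds. Dou et al.~\cite{DGHSW25} also handle edge lengths, with a loss of $O(\log\log n)$ in the diameter. The best deterministic \CONGEST bound is that of Chang~\cite{Cha23}, who obtains diameter $O(1/\eps)$ in unweighted graphs in
\begin{equation}\label{eq:chang}
 O\Big(\frac{\log^*n}{\eps}\Big)+R \text{ rounds, where }
 R=O\Big(\min\Big\{2^{O(\log^2\frac1\eps)}\log\Delta,\ \frac{\log^5\Delta\,\log\frac1\eps+\log^6\frac1\eps}{\eps^5}\Big\}\Big).
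\end{equation}
The lower bound is $\Omega(\log^*(n)/\eps)$~\cite{LW08,FK25}.

The term $R$ pays for gathering each cluster at a leader, which can then repartition it. Gathering is inherently slower than the lower bound. In a large grid, some cluster must contain $\Omega(1/\eps^2)$ nodes, and a leader of degree four needs $\Omega(1/\eps^2)$ rounds to receive a message from each of them. For weighted trees, Faour and Kuhn~\cite{FK25} achieve $O(\log^*(n)/\eps)$ rounds without gathering, as a step towards approximating maximum weight independent set. They note that their approach extends to minor-free graphs of girth $\Omega(1/\eps)$, in which the clusters remain trees.

\subsection{Distributed Testing of Planarity}

A graph is \emph{$\eps$-far} from a property that is closed under edge deletion if more than $\eps|E|$ edges must be deleted to obtain the property. In a \emph{distributed tester}~\cite{CFSV19}, all nodes accept if $G$ has the property, and at least one node rejects if $G$ is $\eps$-far from it.

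Levi, Medina, and Ron~\cite{LMR21} gave a randomized $\poly(1/\eps)\cdot\log n$-round planarity tester and an $\Omega(\log n)$ lower bound. Subdividing edges strengthens the latter to $\Omega(\log(n)/\eps)$~\cite{Cha23}. This holds in the randomized \LOCAL model, for $\eps$ below a constant and $n$ sufficiently large in terms of $\eps$. Combining a randomized decomposition for general graphs (see~\cite{ELM17}) with the planar embedding algorithm of Ghaffari and Haeupler~\cite{GH16} gives $O(\log^2(n)/\eps)$ rounds. Chang~\cite{Cha23} tests every minor-closed property that is closed under disjoint union deterministically in $O(\log(n)/\eps)+R$ rounds, with $R$ as in \eqref{eq:chang}. The recent classification by Chang and Lee~\cite{CL26} settles the dependence on $n$ for bounded degrees. It lists $O(\log(n)/\eps)+\poly(1/\eps)$ as the best known bound in that setting.

\subsection{Our Contributions}

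We close both gaps, for all degrees. In round complexities, logarithmic factors are understood to be at least one.

\subsubsection{Clustering Minor-Free Graphs}

\begin{theorem}\label{thm:main}
Let $G$ be an edge-weighted $K_h$-minor-free network and let $0<\eps\le1/2$. A deterministic \CONGEST algorithm partitions $G$ in $O\big(\frac{\log^*n}{\eps}\big)$ rounds into clusters of diameter $O(1/\eps)$ such that the edges between clusters have weight at most $\eps\cdot w(E)$. For $\frac{\log n}{n}<\eps\le\frac1{16}$, every deterministic \LOCAL algorithm for this task needs $\Omega\big(\frac{\log^*n}{\eps}\big)$ rounds on unweighted paths.
\end{theorem}

The upper bound is the new part. Its diameter is at most $h^{O(h)}/\eps$, and we have not optimized the dependence on $h$.

We start from the idea of Faour and Kuhn~\cite{FK25}. Merging reduces the cut by a constant factor but increases the diameter by a larger one. If oversized clusters are split again at every scale, the diameter stays inversely proportional to the cut, and the running times form a geometric series. (Chang~\cite{Cha23} also alternates merging and repartitioning, but the repartitioning is done by the leaders.) Beyond trees, both steps run into difficulties.

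To merge, a cluster has to find a neighboring cluster to which it is heavily connected. There may be many neighbors, each reached by edges scattered over the whole cluster. It is enough to know the weights up to a small constant fraction of the cluster's boundary weight. A frequent-items summary~\cite{MG82,ACHPWY13} with a constant number of counters provides this.

Splitting is the main difficulty. A tree is split by one cut along BFS layers, whereas a minor-free graph needs several. After the first cut, the resulting \emph{stripes} can have huge diameter, so a second BFS is too slow. We therefore cluster the stripes again before every cut, by a recursive call that is allowed a $2h$ times larger error. Then a constant number of merging steps removes the excess error. There are only $h$ recursive calls, and each is $2h$ times cheaper than its caller, so the total time is still a geometric series.

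These calls, however, damage the structure on which the analysis of layer cutting rests. As in~\cite{AGMW10}, we use stripes of geometrically growing width, and we keep track of \emph{tails}, which are paths from a node to the top of its stripe. A root whose tails all survive extends a clique minor by one branch set. The recursive calls give no guarantee for individual edges, and one edge may lie on very many tails. We handle this by adding the load of the tails to the edge weights passed to the call. Nodes that still lose a tail carry only a small fraction of the weight, so one last cheap call takes care of them.

\paragraph{Randomized Clustering, Spanners, and Other Testers.}
With random bits, the factor $\log^*n$ disappears (Theorem~\ref{thm:random}). In minor-free networks, we also obtain spanners with $(1+\eps)n$ edges and stretch $O(1/\eps)$, and testers for bipartiteness and cycle-freeness, all deterministically in $O(\log^*(n)/\eps)$ rounds (Corollary~\ref{cor:other}). These applications were introduced in~\cite{LMR21}, with $\poly(1/\eps)\cdot\log n$ deterministic rounds and stretch $\poly(1/\eps)$.

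\subsubsection{Testing Planarity}

\begin{theorem}\label{thm:test}
For every $0<\eps\le1/2$, there is a deterministic \CONGEST tester for planarity that runs in $O\big(\frac{\log n}{\eps}\big)$ rounds on every network.
\end{theorem}

By the lower bound of~\cite{LMR21,Cha23}, this is optimal in the range stated above. Neither randomization nor larger messages help. The tester has no promise about its input, so the clustering algorithm must notice when it fails. Its analysis uses the excluded minor in just two places, and both can be checked during the execution. Each cluster then decides exactly whether it is planar. Only this last step is specific to planarity; we do not claim the same bound for all minor-closed properties.

\subsection{Mathematical Preliminaries and Notation}\label{sec:prelim}

A graph has a $K_h$ minor if it contains $h$ disjoint, connected, pairwise adjacent sets of nodes. By Mader's theorem~\cite{Mad67}, there is an integer $\alpha=\alpha(h)$ such that all $K_h$-minor-free graphs have average degree at most $\alpha/2$. In every nonempty such graph, fewer than half of the nodes have degree above $\alpha$. Repeatedly removing a node of degree at most $\alpha$ gives an orientation with outdegree at most $\alpha$. We fix
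\[
 C:=2h,\qquad M:=20h^2,\qquad \Lambda:=5CM^hN.
\]

An \emph{instance} $(F,w)$ is a subgraph $F$ of $G$ with nonnegative integer edge weights $w$. Each node knows whether it belongs to $F$, and it knows its incident edges in $F$ and their weights. We write $w(F)$ for the total edge weight. Since the recursion increases weights, we account for their encoding. An instance has \emph{length} $b\ge1$ if $w(F)\le\Lambda^b$, where $b$ is known to all nodes. Its weights, and sums of them, then fit into $O(b)$ messages. The input has length $O(1)$. On disjoint rooted trees of depth at most $d$, a broadcast or a sum of such values takes $O(b(d+1))$ rounds, and $q$ sums can be pipelined in $O(b(d+q))$ rounds. Every subroutine is padded to its worst-case running time, so that all nodes stay synchronized.

\subsection{Organization of the Paper}

Section~\ref{sec:clustering} proves Theorem~\ref{thm:main} and its consequences. Section~\ref{sec:testing} removes the promise on the network and proves Theorem~\ref{thm:test}.

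\section{Tight Clustering Bounds in Minor-Free Graphs}\label{sec:clustering}

We develop the merging step and the splitting step, combine them, and end with the lower bound. With Section~\ref{sec:testing} in mind, the first two subsections allow $G$ to be arbitrary.

\begin{definition}[$(d,\lambda)$-Clustering]
A \emph{clustering of depth $d$} of an instance $(F,w)$ is a partition of $V(F)$ into clusters, each with a rooted spanning tree in $F$ of depth at most $d$. Every node knows its parent, its children, and the identifier of its root, which names the cluster. The edges of $F$ between different clusters are the \emph{cut edges}. If their weight is at most $\lambda\cdot w(F)$, we speak of a \emph{$(d,\lambda)$-clustering}.
\end{definition}

Clusters of depth $d$ have diameter at most $2d$. The \emph{cluster graph} has one node per cluster, and two clusters are adjacent if an edge of $F$ joins them. It is a minor of $G$. We call a clustering \emph{sparse} if its cluster graph has an orientation with outdegree at most $\alpha$. If $G$ is $K_h$-minor-free, every clustering is sparse.

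\subsection{Merging Clusters}

The following lemma is a \CONGEST version of the merging step of~\cite{CHW08}.

\begin{lemma}\label{lem:merge}
Given an instance of length $b$ and a clustering of depth $d$ with cut weight $\gamma$, a deterministic algorithm computes a clustering of depth $3d+1$ in $O(b(d+1)\log^*n)$ rounds. If the given clustering is sparse, the new cut weight is at most $\big(1-\frac1{8\alpha}\big)\gamma$.
\end{lemma}

\begin{proof}
For distinct clusters $X$ and $Y$, let $w(X,Y)$ be the weight of the edges between them. Let $s(X):=\sum_Yw(X,Y)$, so that $\sum_Xs(X)=2\gamma$.

\emph{Choosing a neighbor.} Each cluster $X$ computes a Misra--Gries summary~\cite{MG82,ACHPWY13} from the leaves of its tree to the root. A summary consists of at most $4\alpha$ positive counters, each labeled by a neighboring cluster. Missing counters are zero. A node adds up, label by label, the counters of its children and the weights of its own cut edges. While more than $4\alpha$ counters are positive, it picks $4\alpha+1$ of them and subtracts the smallest of their values from each. It then sends the result to its parent. This takes $O(b(d+1))$ rounds.

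The total amount ever added in $X$ is $s(X)$. Whenever a counter for $Y$ loses an amount $z$, the counters together lose $(4\alpha+1)z$. The root's counter for $Y$ therefore lies between $w(X,Y)-s(X)/(4\alpha)$ and $w(X,Y)$. Let $a(X)$ be the largest counter at the root, or zero if there is none. If $a(X)>0$, let $\pi(X)$ be its label, and let $X$ select one edge of $F$ leading to $\pi(X)$ as its \emph{link}. Then $a(X)\le w(X,\pi(X))$.

If the clustering is sparse, summing over outgoing edges gives $\gamma\le\alpha\sum_X\max_Yw(X,Y)$, where an empty maximum is zero. Hence
\begin{equation}\label{eq:pointers}
 \sum_Xa(X)\ \ge\ \sum_X\Big(\max_Yw(X,Y)-\frac{s(X)}{4\alpha}\Big)\ \ge\ \frac\gamma\alpha-\frac{\gamma}{2\alpha}\ =\ \frac{\gamma}{2\alpha}.
\end{equation}

\emph{Choosing stars.} We compute a $6$-coloring of the clusters in which $X$ and $\pi(X)$ always differ. The Cole--Vishkin procedure~\cite{CV86} does this in $O(\log^*n)$ steps, also if the pointers form cycles. In each step, $X$ only needs the current color of $\pi(X)$, which reaches its root through the link in $O(d+1)$ rounds.

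Give each cluster the value $x_X:=1/2$, and consider
\[
 \Psi:=\sum_{X:\,a(X)>0}a(X)\,x_X\,(1-x_{\pi(X)}).
\]
Initially, $\Psi=\frac14\sum_Xa(X)$. We round the values one color at a time. No term of $\Psi$ contains two variables of the same color, so $\Psi$ is affine in the variables of one color. The coefficient of $x_X$ is
\[
 a(X)(1-x_{\pi(X)})-\sum_{Y:\,\pi(Y)=X}a(Y)\,x_Y,
\]
where the first term is absent if $a(X)=0$. Each cluster $Y$ sends $a(Y)x_Y$ across its link, so $X$ obtains this coefficient in $O(b(d+1))$ rounds. It sets $x_X:=1$ if the coefficient is positive and $x_X:=0$ otherwise. This does not decrease $\Psi$.

\emph{Merging.} Every cluster $X$ with $x_X=1$ and $x_{\pi(X)}=0$ reroots its tree at its link and attaches it to the tree of $\pi(X)$. The cluster $\pi(X)$ itself does not move, so the new depth is at most $d+1+2d$. The merged pairs are distinct, and thus the cut weight drops by at least the final value of $\Psi$. By \eqref{eq:pointers}, this value is at least $\gamma/(8\alpha)$ for a sparse clustering.
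\end{proof}

\subsection{Splitting Clusters}

Fix an integer $1\le k\le CN$ and define the widths $\ell_i:=M^ik$ for $0\le i\le h-1$. Suppose that we have an algorithm $\calB$ that computes a $(d,1/\ell_{h-1})$-clustering of any instance of length $b+1$. We use it to cover most of an instance $(F,w)$ of length $b$ by clusters of depth at most $2\ell_{h-1}$. The point is that this bound does not depend on $d$.

Let $W:=w(F)$ and let $\mu(v)$ be the total weight of the edges of $F$ at $v$, so that $\mu(V(F))=2W$. The procedure removes edges and declares nodes \emph{finished}. At the start of phase $i$, the graph $F_i$ consists of the unfinished nodes and the edges of $F$ between them that have not been removed. Thus $F_1=F$. In phase $i$, a node $v$ may receive a path $P_i(v)$ starting at $v$, called a \emph{tail}. An unfinished node is \emph{intact} as long as no edge of any of its tails has been removed. Initially, all nodes are intact. Phase $i=1,\dots,h-1$ has four steps.

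\begin{enumerate}
\item For each edge $e$ of $F_i$, compute
\[
 w_i(e):=\ell_{i-1}\,w(e)+\sum_{v\text{ intact}}\mu(v)\cdot\big|\{j<i: e\in P_j(v)\}\big|.
\]
\item Run $\calB$ on $(F_i,w_i)$ and remove all cut edges.
\item In every resulting cluster $X$ that still contains an intact node, choose one such node as the root and compute a BFS tree of $F_i[X]$ from it. For $\ell_i\le p<2\ell_i$, let $E_p$ consist of the edges of $F_i[X]$ between layers $q$ and $q+1$, for all $q\in\{p,\,p+\ell_i,\,p+2\ell_i,\dots\}$. Choose $p$ to minimize $w_i(E_p)$ and remove $E_p$.
\item In every such cluster, layers $0,\dots,p$ form a \emph{finished cluster}, and their nodes become finished. The later layers are grouped, starting from layer $p+1$, into \emph{stripes} of $\ell_i$ consecutive layers. For a node $v$ in a stripe, $P_i(v)$ is the path in the BFS tree from $v$ up to the first layer of that stripe.
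\end{enumerate}

Clusters without an intact node are not changed in Steps 3 and 4. We call $F_h$ the \emph{remainder}, and we say that the procedure \emph{succeeds} if $F_h$ has no intact node.

Three facts follow directly from the description. First, an edge of $F_i[X]$ joins equal or consecutive layers, so all edges of $F_i$ that leave a finished cluster or a stripe of phase $i$ are removed in that phase. Second, the tail $P_i(v)$ has fewer than $\ell_i$ edges, none of which is removed in phase $i$. Third, a node that is intact after phase $i$ was in a stripe in each of the phases $1,\dots,i$, and by the first fact all its tails are paths in $F_{i+1}$.

\begin{lemma}\label{lem:minor}
If the procedure does not succeed, then $G$ has a $K_h$ minor.
\end{lemma}

\begin{proof}
Let $v$ be an intact node of $F_h$. For $i<h$, let $X_i$ and $S_i$ be the cluster and the stripe that contain $v$ in phase $i$. Let $r_i$ be the root chosen in $X_i$, and let $A_i$ be the union of all layers of $X_i$ that precede $S_i$. Further, let $r_h:=v$, and let $A_h$ be the component of $v$ in $F_h$. Each set $A_i$ is connected.

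No edge of $F_{i+1}$ leaves $S_i$. The set $X_{i+1}$ is connected in $F_{i+1}$ and contains $v$, and $A_h$ is connected in $F_h$ and contains $v$. Therefore
\[
 X_1\supseteq S_1\supseteq X_2\supseteq S_2\supseteq\dots\supseteq X_{h-1}\supseteq S_{h-1}\supseteq A_h .
\]
Since $A_i\subseteq X_i\setminus S_i$ for $i<h$, the sets $A_1,\dots,A_h$ are pairwise disjoint.

Let $j<i\le h$. We have $r_i\in S_j$, so the tail $P_j(r_i)$ ends in the first layer of $S_j$. Its last node has a BFS parent in $A_j$. It remains to show that this tail lies in $A_i$. For $i=h$, it is a path in $F_h$ starting at $v$, and hence lies in $A_h$. For $i<h$, the node $r_i$ was intact after Step 2 of phase $i$. Thus $P_j(r_i)$ is a path in $F_i[X_i]$ that starts at the root and has fewer than $\ell_j\le\ell_i$ edges. The set $A_i$ contains the layers $0,\dots,\ell_i$, so it contains the tail. Hence $A_i$ and $A_j$ are adjacent, and $A_1,\dots,A_h$ form a $K_h$ minor.
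\end{proof}

\begin{lemma}\label{lem:split}
The procedure makes $h-1$ calls to $\calB$, on instances of length $b+1$, and takes $O(b(d+k))$ further rounds. Finished clusters have depth at most $2\ell_{h-1}$. Every edge of $F$ is removed, lies inside a finished cluster, or belongs to $F_h$. The removed edges have $w$-weight at most $\frac{10h}{Mk}W$. If the procedure succeeds, then $w(F_h)\le\frac{5h}{M}W$.
\end{lemma}

\begin{proof}
The depth bound holds because $p<2\ell_i$, and the statement about the edges follows from the first fact above. At the start of phase $i$, the tails of a node have at most $\sum_{j=1}^{i-1}\ell_j\le2\ell_{i-1}$ edges in total. Consequently,
\begin{equation}\label{eq:total}
 w_i(F_i)\ \le\ \ell_{i-1}W+2\ell_{i-1}\cdot\mu(V(F))\ =\ 5\ell_{i-1}W.
\end{equation}
As $5\ell_{i-1}\le\Lambda$, the instance $(F_i,w_i)$ has length $b+1$.

Let $R_i$ be the set of edges removed in phase $i$. Step 2 removes $w_i$-weight at most $w_i(F_i)/\ell_{h-1}\le w_i(F_i)/\ell_i$. In each cluster, the $\ell_i$ sets $E_p$ are disjoint, so Step 3 also removes at most $w_i(F_i)/\ell_i$. With \eqref{eq:total}, we get
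\begin{equation}\label{eq:removed}
 w_i(R_i)\ \le\ \frac{10\,\ell_{i-1}W}{\ell_i}\ =\ \frac{10W}{M}.
\end{equation}
We use this once for each of the two terms of $w_i$. Since $w_i\ge k\cdot w$, we have $w(R_i)\le10W/(Mk)$, and summing over the phases bounds the removed weight. Next, let $v$ be intact at the start of phase $i$ and lose an edge of a tail during that phase. This edge lies in $R_i$ and on some $P_j(v)$ with $j<i$, so $v$ contributes at least $\mu(v)$ to $w_i(R_i)$. All such nodes together therefore have $\mu$-weight at most $10W/M$. If the procedure succeeds, every node of $F_h$ is such a node for some phase, and thus $w(F_h)\le\frac12\mu(V(F_h))\le5hW/M$.

It remains to implement the steps. The tails of phase $j$ are the node-to-root paths of a forest of depth less than $\ell_j=O(k)$, namely of the BFS trees restricted to the stripes. A downward pass in this forest tells each node whether its tail has lost an edge. An upward pass sums $\mu(v)$ over the intact nodes below each edge. Treating the fewer than $h$ forests one after another, we update intactness and compute $w_i$ in $O(bk)$ rounds. A cluster returned by $\calB$ has diameter at most $2d$ in $F_i$, so choosing the root and running the BFS take $O(d+1)$ rounds. The $\ell_i$ sums $w_i(E_p)$ are pipelined to the root in $O(b(d+k))$ rounds. After $p$ has been broadcast, Step 4 only requires each node to know its layer.
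\end{proof}

\subsection{Computing the Clustering}

We define algorithms $\calA_0,\calA_1,\dots$ recursively. Algorithm $\calA_0$ returns the singleton clustering. For $t\ge1$, let $k:=C^t$. Algorithm $\calA_t$ processes an instance $(F,w)$ as follows.

\begin{enumerate}
\item Run the splitting procedure with parameter $k$. Its subroutine $\calB$ runs $\calA_{t-1}$ and then applies Lemma~\ref{lem:merge} exactly $g:=\lceil8\alpha\ln(CM^{h-1})\rceil$ times.
\item Run $\calA_{t-1}$ on the remainder $(F_h,w)$.
\item Return the finished clusters together with the clusters of the remainder.
\end{enumerate}

\begin{theorem}\label{thm:rec}
Let $k=C^t\le CN$. On every instance of length $b$ in an arbitrary network, $\calA_t$ takes $O(bk\log^*n)$ rounds and returns a clustering of depth $2M^{h-1}k$. Suppose that throughout the recursion, every clustering given to Lemma~\ref{lem:merge} is sparse and every run of the splitting procedure succeeds. Then the cut weight is at most $w(F)/k$.
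\end{theorem}

\begin{proof}
We use induction on $t$. The case $t=0$ is trivial and needs no communication, so let $t\ge1$.

\emph{Depth.} Finished clusters have depth at most $2\ell_{h-1}=2M^{h-1}k$. The clusters of the remainder have depth at most $2M^{h-1}k/C$ by induction. Neither this nor \eqref{eq:total} uses a bound on the cut weight of $\calB$.

\emph{Cut weight.} By induction, $\calA_{t-1}$ cuts at most a $C/k$-fraction of the weight of its input. The $g$ merging steps multiply this fraction by at most $(1-\frac1{8\alpha})^g\le1/(CM^{h-1})$. So $\calB$ cuts at most a $1/\ell_{h-1}$-fraction, as Lemma~\ref{lem:split} requires. Each cut edge of the output was either removed by the splitting procedure or cut in the remainder. With $W=w(F)$, the cut weight is at most
\[
 \frac{10h}{Mk}W+\frac Ck\cdot\frac{5h}{M}W\ =\ \Big(\frac1{2h}+\frac12\Big)\frac Wk\ \le\ \frac Wk.
\]

\emph{Round complexity.} Each merging step at most triples the depth plus one. All clusterings inside $\calB$ therefore have depth at most $d:=3^g(2M^{h-1}k+1)=O(k)$. Let $T(t,b)$ be the worst-case running time of $\calA_t$ on instances of length $b$. There are $h$ calls to $\calA_{t-1}$, each on an instance of length at most $b+1$. By Lemmas~\ref{lem:merge} and~\ref{lem:split}, there is a constant $K$, depending only on $h$, such that
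\begin{equation}\label{eq:time}
 T(t,b)\ \le\ h\cdot T(t-1,b+1)+K\,b\,C^t\log^*n .
\end{equation}
We claim that $T(t,b)\le K(2b+2)C^t\log^*n$ for all $b$. Indeed, by induction and because $C=2h$, the first term of \eqref{eq:time} is at most $hK(2b+4)C^{t-1}\log^*n=K(b+2)C^t\log^*n$.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:main}]
If $\eps<1/N$, each component of $G$ elects a leader and builds a BFS tree in $O(N)=O(1/\eps)$ rounds. These trees have depth less than $1/\eps$, and no edge is cut. Otherwise, let $k=C^t$ be the smallest power of $C$ with $k\ge1/\eps$, so that $k\le C/\eps\le CN$. Run $\calA_t$ on $(G,w)$, which has length $O(1)$. Since $G$ is $K_h$-minor-free, all clusterings are sparse, and all runs of the splitting procedure succeed by Lemma~\ref{lem:minor}. Theorem~\ref{thm:rec} gives an $(O(1/\eps),\eps)$-clustering in $O(\log^*(n)/\eps)$ rounds.
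\end{proof}

\subsection{Randomized Clustering and Other Problems}

\begin{theorem}\label{thm:random}
In an edge-weighted $K_h$-minor-free network, a randomized \CONGEST algorithm computes a clustering of depth $O(1/\eps)$ in $O(1/\eps)$ rounds whose expected cut weight is at most $\eps\cdot w(E)$. The bounds on the depth and the running time hold for all outcomes.
\end{theorem}

\begin{proof}
In Lemma~\ref{lem:merge}, omit the coloring and let every cluster choose $x_X\in\{0,1\}$ by an independent fair coin. The step then takes $O(b(d+1))$ rounds, which removes the factor $\log^*n$ from \eqref{eq:time}. We have $\mathbb E[\Psi]=\frac14\sum_Xa(X)$, so the cut bound of that lemma holds in expectation for every input clustering.

The depth bounds, Lemma~\ref{lem:minor}, and \eqref{eq:total} hold for all outcomes. Assume inductively that $\calA_{t-1}$ meets its cut bound in expectation on every instance. Then so does $\calB$, and \eqref{eq:removed} holds in expectation conditioned on the earlier phases. The removed weight and $w(F_h)$ are bounded by fixed multiples of $\sum_iw_i(R_i)$, so they satisfy the bounds of Lemma~\ref{lem:split} in expectation. Conditioned on $F_h$, the last call cuts expected weight at most $(C/k)\,w(F_h)$. The calculation in Theorem~\ref{thm:rec} now bounds the expected cut weight by $W/k$.
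\end{proof}

\begin{corollary}\label{cor:other}
In a $K_h$-minor-free network, each of the following tasks can be solved deterministically in $O(\log^*(n)/\eps)$ \CONGEST rounds: testing cycle-freeness, testing bipartiteness, and computing a spanning subgraph with at most $(1+\eps)n$ edges that preserves all hop distances up to a factor $O(1/\eps)$.
\end{corollary}

\begin{proof}
Compute an $(O(1/\eps),\eps/\alpha)$-clustering for unit weights. It has at most $\eps|E|/\alpha\le\eps n$ cut edges. The cluster trees and the cut edges form the required subgraph, since the endpoints of any other edge are joined by a tree path of length $O(1/\eps)$. To test cycle-freeness, reject if a cluster contains a non-tree edge. To test bipartiteness, reject if an edge inside a cluster joins two nodes whose depths have the same parity. A rejection exhibits a cycle or an odd cycle, respectively. If no node rejects, deleting the cut edges leaves a graph with the property.
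\end{proof}

\subsection{Lower Bound}

We use the following result~\cite[Theorem~1.1]{FK25}, which builds on~\cite{CHW08,LW08}. For $\log(n)/n<\delta\le1/8$, every deterministic \LOCAL algorithm that computes a $(1-\delta)$-approximate maximum independent set on $n$-node paths needs $\Omega(\log^*(n)/\delta)$ rounds.

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:main}]
Suppose that the partition can be computed on paths in $T$ rounds. In $O(1/\eps)$ further rounds, each cluster finds a maximum independent set of its subpath. The union of these sets has at least $\lceil n/2\rceil$ nodes. Discard one endpoint of each cut edge that has both endpoints in the union. This loses at most $\eps n$ nodes and leaves a $(1-2\eps)$-approximate maximum independent set. Taking $\delta=2\eps$ gives $T+O(1/\eps)=\Omega(\log^*(n)/\eps)$, and the claim follows for large $n$.
\end{proof}

\section{Testing Planarity}\label{sec:testing}

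From here on, the network is arbitrary. We first make the clustering algorithm check its own assumptions and then treat the individual clusters.

\subsection{Clustering without a Promise}

The first check below is the peeling procedure of Barenboim and Elkin~\cite{BE10}, which is used for the same purpose in~\cite{LMR21,Cha23}.

\begin{lemma}\label{lem:checked}
There is a deterministic $O(\log(n)/\eps)$-round \CONGEST algorithm for arbitrary edge-weighted networks with the following properties. If $G$ is $K_h$-minor-free, no node rejects. If no node rejects, the output is an $(O(1/\eps),\eps)$-clustering.
\end{lemma}

\begin{proof}
The case $\eps<1/N$ is handled as in Theorem~\ref{thm:main} and needs no promise. Otherwise, we run $\calA_t$ as in that theorem and add two checks. A node that rejects continues to take part in the algorithm.

Before each merging step, mark all clusters as active. In each of $\lceil\log_2N\rceil+1$ iterations, every active cluster with at most $\alpha$ active neighbors in the cluster graph becomes inactive. An iteration takes $O(d+1)$ rounds for clusters of depth $d$, because each node needs to forward at most $\alpha+1$ distinct identifiers of active neighboring clusters to its parent. Clusters that are active at the end reject. If $G$ is $K_h$-minor-free, each iteration deactivates more than half of the active clusters, so this does not happen. If no cluster rejects, orient each edge of the cluster graph away from the endpoint that became inactive first, breaking ties arbitrarily. All outdegrees are at most $\alpha$, so the clustering is sparse.

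After each run of the splitting procedure, the intact nodes of the remainder reject. By Lemma~\ref{lem:minor}, this happens only if $G$ has a $K_h$ minor.

If no node rejects, both assumptions of Theorem~\ref{thm:rec} hold, which gives the required clustering. The checks replace $\log^*n$ by $\log n$ in \eqref{eq:time}, so the running time is $O(\log(n)/\eps)$.
\end{proof}

\subsection{Deciding Planarity inside a Cluster}

A \emph{rotation system} assigns to each node a cyclic order of its incident edges. We rely on the following theorem.

\begin{theorem}[Ghaffari and Haeupler~\cite{GH16}]\label{thm:GH}
In a connected planar network with $n$ nodes and diameter $D$, a deterministic \CONGEST algorithm computes the rotation system of a planar drawing in $O(D\cdot\min\{\log n,D\})$ rounds.
\end{theorem}

This theorem assumes a planar input. A footnote in~\cite{LMR21} reports that the algorithm can be modified to detect non-planarity. To use only the published statement, we verify its output directly. Reducing planarity to a nesting condition along a spanning tree is a standard approach, also taken in~\cite{LMR21,FFMRRT21}.

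\begin{lemma}\label{lem:exact}
Given a clustering of $G$ of depth $d$, all clusters $X$ can decide deterministically and in parallel, in $O((d+1)\log n)$ \CONGEST rounds, whether $G[X]$ is planar.
\end{lemma}

\begin{proof}
Using its tree, the cluster $X$ numbers its nodes $1,\dots,|X|$ in $O(d+1)$ rounds. It then runs the algorithm of Theorem~\ref{thm:GH} on $G[X]$ for the $O((d+1)\log n)$ rounds that suffice on a planar input. If the execution is invalid at some node, or some node does not obtain a cyclic order of its edges, then $G[X]$ is not planar. Otherwise, we have a rotation system.

Walking around the cluster tree according to this rotation system lists the ends of the $q$ non-tree edges at positions $1,\dots,2q$. Explicitly, a node scans its edges in cyclic order, starting after its parent edge (the root starts anywhere). For a non-tree edge, it lists its own end of that edge. For an edge to a child, it inserts the child's entire list. Two non-tree edges with positions $s<t$ and $s'<t'$ \emph{cross} if $s<s'<t<t'$. If the rotation system comes from a planar drawing, no two edges cross, since they are disjoint curves outside a thin disk around the tree. Conversely, if no two edges cross, we can draw the tree in a disk and the other edges as disjoint arcs outside it. So $G[X]$ is planar exactly if there is no crossing.

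Assign $+1$ to the earlier end and $-1$ to the later end of each non-tree edge, and let $\sigma_u\geq0$ be the sum over positions $1,\dots,u$, with $\sigma_0=0$. Call an edge with positions $s<t$ \emph{balanced} if $\sigma_t=\sigma_{s-1}$. We claim that there is no crossing if and only if all non-tree edges are balanced.

Without crossings, the positions between $s$ and $t$ are paired among themselves, so every edge is balanced. Now suppose that all edges are balanced, and fix $y\ge1$. The steps of $\sigma$ between the values $y-1$ and $y$ alternate between up and down, beginning with an up-step. The edges match these up-steps bijectively to later ones of these down-steps. Working backwards from the last up-step, we see that each is matched to the next such down-step. Hence, for every edge with positions $s<t$,
\[
 \sigma_u\ge\sigma_s\qquad\text{for all }s\le u<t.
\]
For a crossing $s<s'<t<t'$, this gives $\sigma_t\ge\sigma_{s'}=\sigma_{s'-1}+1>\sigma_s$. This contradicts $\sigma_t=\sigma_{s-1}=\sigma_s-1$ and proves the claim.

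The ends in any subtree occupy consecutive positions. All positions can thus be computed by summing counts up the tree and passing offsets down. After the two ends of each edge exchange their positions, they know their signs, and the values $\sigma_u$ are computed in the same way. One more exchange checks that each edge is balanced. The verification, including the broadcast of its result, takes $O(d+1)$ rounds.
\end{proof}

\subsection{The Tester}

\begin{proof}[Proof of Theorem~\ref{thm:test}]
Run the algorithm of Lemma~\ref{lem:checked} with $h=5$ and unit weights. By Theorem~\ref{thm:rec}, the clusters have depth $O(1/\eps)$ whether or not a node has rejected. Apply Lemma~\ref{lem:exact}, and let every non-planar cluster reject. Both stages take $O(\log(n)/\eps)$ rounds.

If $G$ is planar, it has no $K_5$ minor and all its subgraphs are planar, so every node accepts. Conversely, suppose that every node accepts. Then there are at most $\eps|E|$ cut edges, and deleting them leaves a disjoint union of planar graphs. Hence $G$ is not $\eps$-far from planar.
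\end{proof}

\begin{thebibliography}{99}\small

\bibitem{AGGNT19} I.~Abraham, C.~Gavoille, A.~Gupta, O.~Neiman, and K.~Talwar. Cops, robbers, and threatening skeletons: Padded decomposition for minor-free graphs. \emph{SIAM J. Comput.}, 2019.

\bibitem{AGMW10} I.~Abraham, C.~Gavoille, D.~Malkhi, and U.~Wieder. Strong-diameter decompositions of minor free graphs. \emph{Theory Comput. Syst.}, 2010.

\bibitem{ACHPWY13} P.~K. Agarwal, G.~Cormode, Z.~Huang, J.~M. Phillips, Z.~Wei, and K.~Yi. Mergeable summaries. \emph{ACM Trans. Database Syst.}, 2013.

\bibitem{BE10} L.~Barenboim and M.~Elkin. Sublogarithmic distributed MIS algorithm for sparse graphs using Nash-Williams decomposition. \emph{Distributed Comput.}, 2010.

\bibitem{CFSV19} K.~Censor-Hillel, E.~Fischer, G.~Schwartzman, and Y.~Vasudev. Fast distributed algorithms for testing graph properties. \emph{Distributed Comput.}, 2019.

\bibitem{Cha23} Y.-J. Chang. Efficient distributed decomposition and routing algorithms in minor-free networks and their applications. In \emph{PODC}, 2023. arXiv:2304.04699.

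\bibitem{CL26} Y.-J. Chang and Y.-X. Lee. A complexity trichotomy for distributed testing of minor-closed properties in bounded-degree networks. arXiv:2612.07910, 2026.

\bibitem{CS22} Y.-J. Chang and H.-H. Su. Narrowing the LOCAL--CONGEST gaps in sparse networks via expander decompositions. In \emph{PODC}, 2022.

\bibitem{CV86} R.~Cole and U.~Vishkin. Deterministic coin tossing with applications to optimal parallel list ranking. \emph{Information and Control}, 1986.

\bibitem{CHW08} A.~Czygrinow, M.~Ha\'n\'ckowiak, and W.~Wawrzyniak. Fast distributed approximations in planar graphs. In \emph{DISC}, 2008.

\bibitem{DGHSW25} J.~Dou, T.~G\"otte, H.~Hillebrandt, C.~Scheideler, and J.~Werthmann. Distributed and parallel low-diameter decompositions for arbitrary and restricted graphs. In \emph{ITCS}, 2025.

\bibitem{ELM17} G.~Even, R.~Levi, and M.~Medina. Faster and simpler distributed algorithms for testing and correcting graph properties in the CONGEST-model. arXiv:1705.04898, 2017.

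\bibitem{FK25} S.~Faour and F.~Kuhn. Faster CONGEST approximation algorithms for maximum weight independent set in sparse graphs. arXiv:2506.10845, 2025.

\bibitem{FFMRRT21} L.~Feuilloley, P.~Fraigniaud, P.~Montealegre, I.~Rapaport, \'E.~R\'emila, and I.~Todinca. Compact distributed certification of planar graphs. \emph{Algorithmica}, 2021.

\bibitem{GH16} M.~Ghaffari and B.~Haeupler. Distributed algorithms for planar networks I: Planar embedding. In \emph{PODC}, 2016.

\bibitem{KPR93} P.~Klein, S.~A. Plotkin, and S.~Rao. Excluded minors, network decomposition, and multicommodity flow. In \emph{STOC}, 1993.

\bibitem{LW08} C.~Lenzen and R.~Wattenhofer. Leveraging Linial's locality limit. In \emph{DISC}, 2008.

\bibitem{LMR21} R.~Levi, M.~Medina, and D.~Ron. Property testing of planarity in the CONGEST model. \emph{Distributed Comput.}, 2021. Conference version in \emph{PODC}, 2018. arXiv:1805.10657.

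\bibitem{Mad67} W.~Mader. Homomorphieeigenschaften und mittlere Kantendichte von Graphen. \emph{Math. Ann.}, 1967.

\bibitem{MPX13} G.~L. Miller, R.~Peng, and S.~C. Xu. Parallel graph decompositions using random shifts. In \emph{SPAA}, 2013.

\bibitem{MG82} J.~Misra and D.~Gries. Finding repeated elements. \emph{Sci. Comput. Program.}, 1982.

\bibitem{RG20} V.~Rozho\v{n} and M.~Ghaffari. Polylogarithmic-time deterministic network decomposition and distributed derandomization. In \emph{STOC}, 2020.

\end{thebibliography}
\end{document}
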